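# The Kucharczyk–Scholze question and a motivic form of Deninger's dynamical systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kucharczyk and Scholze asked whether their topological realisation of the absolute Galois group of a field can be modified so that its cohomology becomes Milnor K-theory. Deninger took this hypothetical space as the model for the "true" form of his dynamical systems. We show that it does not exist for $\mathbb Q(\mu_\infty)(t)$, and we settle the question for all finitely generated extensions of $\mathbb Q(\mu_\infty)$. The obstruction is an $\ell$-adic dilogarithm. For rings of $S$-integers we then construct a compact space with commuting Frobenius maps, lying over Deninger's space, that carries all of rational motivic cohomology. Its Tate local systems are the mixed Tate motives. For $\operatorname{Spec}\mathbb Z$, the zeros of the Kubota–Leopoldt zeta functions are Frobenius eigenvalues on a closed subspace.

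## 1. Introduction

Cohomology of topological spaces means sheaf cohomology. We fix $\overline{\mathbb Q}\subset\mathbb C$, identify the group $\mu$ of roots of unity with $\mathbb Q/\mathbb Z$, and put $k=\mathbb Q(\mu)$. We write $G_F$ for the absolute Galois group of a field $F$, and $\mathbb N$ for the multiplicative monoid of positive integers.

### 1.1 Previous results

For a field $F\supset k$, let $X_F$ be the space of characters $\overline F^\times\to S^1$ that are the identity on $\mu$, modulo $G_F$. An element $f\in F^\times$ gives a map $X_F\to S^1$, hence a class $(f)\in H^1(X_F,\mathbb Z)$.

Kucharczyk and Scholze [KS] proved that $X_F$ has profinite fundamental group $G_F$, and that the resulting maps $H^*(G_F,\mathbb Z/m)\to H^*(X_F,\mathbb Z/m)$ are isomorphisms. They also proved that $H^1(X_F,\mathbb Z)=F^\times/\mu$, with $(f)$ reducing to the Kummer class of $f$. But the Steinberg relation $(f)\cup(1-f)=0$ fails. They call this a defect that should be repaired, and ask:

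**Question** [KS, Question 1.10]. Is there a topological space $X_F^M\to X_F$ with $H^*(X_F^M,\mathbb Z)\cong K_*^M(F)/\text{torsion}$, compatibly with the isomorphisms for $X_F$ in degrees $0$ and $1$?

Since the purpose is to impose the Steinberg relation, the isomorphism is understood to be one of graded rings.

Deninger [D1] extended the construction to normal arithmetic schemes $\mathfrak X$. Suppose $\mathfrak X$ is affine with function field $K$ of characteristic zero, and let $R$ be the integral closure of $\mathcal O(\mathfrak X)$ in $\overline K$. Consider the maps $P:R\to\mathbb C$ that come from a multiplicative character of the residue field at a prime of $R$, extended by zero. Give them the topology of pointwise convergence. The quotient by $G_K$ is Deninger's space $W(\mathfrak X)=W_{\rm rat}(\mathfrak X)(\mathbb C)$. It has Frobenius maps $F_\nu(P)=P^\nu$ for $\nu\in\mathbb N$. After a restriction on the characters, the periodic orbits of the suspension flow form packets indexed by the closed points of $\mathfrak X$.

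Deninger regards $W(\mathfrak X)$ as an approximation to a true space, in the same way that $X_F$ approximates $X_F^M$. He expects three things of the true space:

- its cohomology should give motivic cohomology;
- its fundamental group should be closely related to the motivic Galois group (see also [D2]);
- zeros of zeta functions should be eigenvalues on its cohomology.

In this direction he computed the leafwise $H^0$ and constructed an essentially injective regulator on units [D1, Theorem 10.2, Proposition 12.1]. Repairing the two constructions is still posed as a problem in [D3]. Morishita [Mo] has compared Deninger's systems with the adelic spaces of Connes and Consani. Clausen [C] has constructed a different refinement of a number field, a condensed anima whose fundamental group is the Weil group.

### 1.2 New results

**Theorem A.** *Let $F$ be a finitely generated extension of $k$. Then $X_F^M$ exists if and only if $F$ is algebraic over $k$. In particular it does not exist for $F=k(t)$.*

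Thus the proposed model fails for every arithmetic scheme of characteristic zero and dimension at least two. The obstruction is built from Soulé's cyclotomic elements attached to $K_3(\mathbb Q(\sqrt{-3}))$. This suggests that the right space must carry the higher K-groups too. We construct such a space in dimension one.

For a space with an action of $\mathbb N$, let $\mathbb Q(n)$ be the constant sheaf with $F_\nu^*$ twisted by $\nu^{-n}$, as in [D1, §12]. A *Tate local system* is a locally constant sheaf $E$ of finite-dimensional $\mathbb Q$-vector spaces, with compatible isomorphisms $E\cong F_\nu^*E$, which admits a finite increasing filtration by such objects whose graded pieces $\operatorname{gr}_{-2n}E$ are sums of copies of $\mathbb Q(n)$.

**Theorem B.** *Let $K$ be a number field and $\mathfrak X\subset\operatorname{Spec}\mathcal O_K$ a nonempty open subscheme. There is a compact Hausdorff space $\mathfrak X^{\rm mot}$, functorial in $\mathfrak X$, on which $\mathbb N$ acts by injective maps $F_\nu$, with the following properties.*

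*(a) There is a continuous equivariant map $\mathfrak X^{\rm mot}\to W(\mathfrak X)$ that is bijective over the closed points of $\mathfrak X$.*

*(b) For every $i$,*
$$H^i(\mathfrak X^{\rm mot},\mathbb Q)=H^i_{\rm nil}\oplus\bigoplus_{n\ge0}H^i_{\mathcal M}(\mathfrak X,\mathbb Q(n)).$$
*Each class in $H^i_{\rm nil}$ is killed by some $F_\nu^*$, and $F_\nu^*=\nu^n$ on the motivic cohomology group $H^i_{\mathcal M}(\mathfrak X,\mathbb Q(n))$. The cohomology vanishes for $i>2$.*

*(c) The category $MT(\mathfrak X)$ of mixed Tate motives over $\mathfrak X$ is tensor equivalent to the category of Tate local systems on $\mathfrak X^{\rm mot}$.*

*(d) For a prime $\ell$, let $\mathfrak X^{\rm mot}_\ell$ be the closed subspace where the character is injective on $\mu_{\ell^\infty}$ and trivial on roots of unity of order prime to $\ell$. Then*
$$H^*(\mathfrak X_\ell^{\rm mot},\mathbb Z/\ell^m)\cong H^*_{\text{ét}}(\mathfrak X\otimes\mathbb Z[1/\ell,\mu_{\ell^\infty}],\mathbb Z/\ell^m).$$
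*For $\ell\nmid\nu$, the map $F_\nu^*$ corresponds to $\sigma_\nu^{-1}$, where $\sigma_\nu$ raises $\mu_{\ell^\infty}$ to the power $\nu$.*

By (a) and [D1, Theorem 6.1], imposing Deninger's condition $\mathcal E_{\max}$ on $\mathfrak X^{\rm mot}$ and suspending gives a flow with exactly his periodic orbits. There is one packet of orbits of length $\log Nx$ for each closed point $x$.

For odd $\ell$, view the Kubota–Leopoldt zeta function $\zeta_\ell$ as a function of an even continuous character $\theta:\mathbb Z_\ell^\times\to\overline{\mathbb Q}_\ell^\times$. Its value at $\nu\mapsto\nu^n$ is $(1-\ell^{n-1})\zeta(1-n)$ for even $n\ge2$. For $\mathfrak X=\operatorname{Spec}\mathbb Z$, the action of the $F_\nu^*$ on
$$\overline{\mathbb Q}_\ell\otimes_{\mathbb Z_\ell}\varprojlim_m H^i(\mathfrak X_\ell^{\rm mot},\mathbb Z/\ell^m)$$
extends by continuity to $\mathbb Z_\ell^\times$. Let $h^i(\theta)$ be the dimension of the generalised $\theta$-eigenspace.

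**Corollary C.** *For every $\mathfrak X$ as above and every integer $n$,*
$$\operatorname{ord}_{s=1-n}\zeta_{\mathfrak X}(s)=\sum_i(-1)^{i+1}\dim H^i(\mathfrak X^{\rm mot},\mathbb Q)^{F_\nu^*=\nu^n\ \forall\nu}.$$
*For $\mathfrak X=\operatorname{Spec}\mathbb Z$, odd $\ell$ and every even $\theta$,*
$$\operatorname{ord}_\theta\zeta_\ell=h^1(\theta)-h^0(\theta).$$

### 1.3 Scope and sources

We do not reach Deninger's final goal. By (b), the nontrivial zeros of the complex zeta function do not occur in the ordinary cohomology of $\mathfrak X^{\rm mot}$. The space is infinite-dimensional, and we do not add archimedean points. Parts (b)–(d) are proved without imposing a condition $\mathcal E$. The construction takes the motivic Galois group of [DG] as input, and Corollary C uses the theorems of Borel and Mazur–Wiles.

The cochain in §2 is the $\ell$-adic dilogarithm of Deligne and Wojtkowiak [De, NW], and the elements $\epsilon_n$ are Soulé's [So]. The cocycles $m_i$ represent triple Massey products. With $\mathbb F_p$-coefficients, any one such product contains zero [EM, MT]. Our obstruction concerns three of them simultaneously, together with the rational structure given by symbols. Lemma 3.3 is the freeness argument of [KS], and Lemma 4.1 is a form of Grothendieck's monodromy argument (compare [DG, 1.8]).

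## 2. The dilogarithm obstruction

In this section $\ell=7$ and $\xi=e^{2\pi i/6}$. Thus $1-\xi=\xi^{-1}$ and $\xi^\ell=\xi$.

For a field $E\supset k$, let $H^i(E)$ be continuous cohomology of $G_E$ with coefficients in $\mathbb Q_\ell$. Let $\kappa(f):G_E\to\mathbb Z_\ell$ be the Kummer character of $f\in E^\times$. It vanishes when $f$ is a root of unity. Call a class in $H^i(E)$ *symbolic* if it is a **finite** $\mathbb Q_\ell$-linear combination of products $\kappa(f_1)\cup\dots\cup\kappa(f_i)$.

We use three standard facts [T, GS]:

- $H^2(G_E,\mathbb Z_\ell)=\varprojlim H^2(G_E,\mathbb Z/\ell^n)$, since the transition maps on $H^1$ are surjective.
- $\kappa(f)\cup\kappa(1-f)=0$ in this group.
- Corestriction corresponds to the norm in Milnor K-theory.

**Lemma 2.1.** *If $k'/k$ is finite and $\alpha\in k'^\times$ has $\kappa(\alpha)=0$, then $\alpha$ is a root of unity.*

*Proof.* Write $k'=L(\mu)$ with $L$ a number field containing $\alpha$. The Kummer class of $\alpha$ in $H^1(G_L,\mathbb Q_\ell(1))$ comes from $H^1(\operatorname{Gal}(k'/L),\mathbb Q_\ell(1))$. This group vanishes, because $\operatorname{Gal}(k'/L)$ is abelian and acts by a nontrivial character. Since $L^\times$ is free modulo torsion, $\alpha$ is torsion. ∎

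Put $\eta_n=e^{2\pi i/\ell^n}$ and
$$\epsilon_n=\prod_{j=0}^{\ell^n-1}(1-\xi\eta_n^j)^j\in k^\times .$$

**Lemma 2.2.** *There do not exist an integer $M\ge1$ and finitely many $c_i\in k^\times$, $a_i\in\mathbb Z_\ell$ such that $M\kappa(\epsilon_n)\equiv\sum a_i\kappa(c_i)\pmod{\ell^n}$ on $G_k$ for all $n$.*

*Proof.* Suppose they exist. If $\sigma\in\operatorname{Gal}(k/\mathbb Q(\xi))$ has $\ell$-adic cyclotomic character $u$, then reindexing the product gives
$$\sigma(\epsilon_n)^u=\epsilon_n\quad\text{modulo $\ell^n$-th powers in }\mathbb Q(\xi,\eta_n).\tag{2.1}$$
Choose $\sigma$ fixing all $c_i$, with $u\ne1$. It fixes $\epsilon_n^M$ in $k^\times/k^{\times\ell^n}$, so $M(u-1)$ kills $\epsilon_n$ in that group. As $\mu$ is divisible, $\epsilon_n$ is an $\ell$-th power in $k$ for large $n$.

For each $i$ modulo $\ell$ we have $\prod_{j\equiv i\ (\ell)}(1-\xi\eta_n^j)=1-\xi\eta_1^i$. Hence $\epsilon_n\equiv\epsilon_1$ modulo $\ell$-th powers, and $\epsilon_1=\gamma^7$ for some $\gamma\in k$.

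Let $L=\mathbb Q(\mu_{42})$, and now take $\sigma$ with $u=2$. Since $\operatorname{Gal}(k/\mathbb Q)$ is abelian, $\sigma(\gamma)/\gamma^2$ is fixed by $\operatorname{Gal}(k/L)$. So $\sigma(\epsilon_1)\equiv\epsilon_1^2$ modulo $L^{\times7}$. With (2.1) this gives $\epsilon_1^3\in L^{\times7}$, hence $\epsilon_1\in L^{\times7}$.

Reduce at the prime of $L$ above $43$ where $\xi\mapsto7$ and $\eta_1\mapsto4$. For $j=1,\dots,6$, the factors $1-\xi\eta_1^j$ become
$$16,\ 18,\ 26,\ 15,\ 14,\ 10.$$
Their logarithms to the primitive root $3$ are $24,29,17,26,20,10$. The logarithm of $\epsilon_1$ is therefore
$$24+58+51+104+100+60=397\equiv5\pmod7 .$$
So $\epsilon_1$ is not a seventh power in $L$, a contradiction. ∎

Now let $F/k$ be finitely generated, and let $t\in F$ be transcendental over $k$. Put
$$x=\kappa(t-\xi),\qquad y=\kappa(1-t),\qquad z=\kappa(t).$$
Since $\xi(t-\xi)+\xi(1-t)=1$, both $x\cup y$ and $y\cup z$ vanish by the Steinberg relation. So there are continuous functions $b',b$ on $G_F$ with
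$$b'(gh)=b'(g)+b'(h)+x(g)y(h),\qquad b(gh)=b(g)+b(h)+y(g)z(h).\tag{2.2}$$
They can be chosen with values in $\mathbb Z_\ell$. The Leibniz rule shows that the following are 2-cocycles:
$$\begin{aligned}
m_1(g,h)&=2y(g)b(h)+y(g)^2z(h),\\
m_2(g,h)&=y(g)z(h)^2+2b(g)z(h),\\
m_3(g,h)&=x(g)b(h)+b'(g)z(h).
\end{aligned}\tag{2.3}$$

**Proposition 2.3.** *For any continuous $b',b:G_F\to\mathbb Q_\ell$ satisfying (2.2), at least one of the classes $[m_i]$ is not symbolic.*

*Proof.* Suppose all three are symbolic. Any other choice has the form $(b'+h',b+h)$ with $h',h\in H^1(F)$, and it changes the three classes by
$$2y\cup h,\qquad 2h\cup z,\qquad x\cup h+h'\cup z.\tag{2.4}$$

*Step 1: reduction to $F_0=k(t)$.* There is an $H^*(F_0)$-linear retraction $\pi:H^*(F)\to H^*(F_0)$ that preserves symbolic classes. For a finite extension, use corestriction divided by the degree. For $E(s)/E$, restrict along the section $G_E\to G_{E(s)}$ given by the action on coefficients of Puiseux series in $s$. Compose such maps.

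Choose a solution $(b_0',b_0)$ of (2.2) over $F_0$, and write $(b',b)=(b_0'+h',b_0+h)$. By (2.4), the solution $(b_0'+\pi h',b_0+\pi h)$ over $F_0$ has classes $\pi[m_i]$, which are symbolic. So we may assume $F=k(t)$.

*Step 2: residues.* Let $v$ be a closed point of $\mathbb A^1_k$, with residue field $k_v=k(\alpha)$, where $\alpha$ is the value of $t$. Embed $\overline F$ in the field of Puiseux series in $t-\alpha$. This gives a decomposition group $G_{k_v}\times\widehat{\mathbb Z}$. Let $\tau_v$ be the standard generator of the second factor. For a 2-cocycle $m$, put
$$\partial_vm(g)=m(\tau_v,g)-m(g,\tau_v),\qquad g\in G_{k_v}.$$
This depends only on $[m]$, because $\tau_v$ and $g$ commute.

If $f=c(t-\alpha)^e+\cdots$, then $\kappa(f)(\tau_v)=e$, and $\kappa(f)$ restricts to $\kappa(c)$ on $G_{k_v}$. Hence the residues of a symbolic class are symbolic, and almost all of them vanish.

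For $v\ne0,1$, formula (2.3) gives
$$\partial_vm_1=-2b(\tau_v)\,\kappa(1-\alpha),\qquad \partial_vm_2=2b(\tau_v)\,\kappa(\alpha).$$
If both vanish and $b(\tau_v)\ne0$, then $\alpha$ and $1-\alpha$ are roots of unity by Lemma 2.1. This forces $\alpha=\xi^{\pm1}$. Therefore $b(\tau_v)=0$ for almost all $v$.

Subtract from $b$ the finite sum $\sum_v b(\tau_v)\kappa(f_v)$, where $f_v$ is the minimal polynomial of $v$. By (2.4) the three classes stay symbolic. Now $b(\tau_v)=0$ for all $v$.

Let $b_{(0)}$ and $b_{(\xi)}$ be the restrictions of $b$ to the copies of $G_k$ at $v=0$ and $v=\xi$. The characters $x,y,z$ vanish on both copies, and (2.3) gives
$$\partial_0m_2=-2b_{(0)},\qquad \partial_\xi m_3=b_{(\xi)}.$$
So $\beta=b_{(0)}-b_{(\xi)}\in H^1(k)$ is symbolic. Choose $M\ge1$ such that $Mb$ takes values in $\mathbb Z_\ell$ and $M\beta=\sum a_i\kappa(c_i)$ with $a_i\in\mathbb Z_\ell$.

*Step 3: computing $\beta$.* Fix $q=\ell^n$ and $\eta=\eta_n$. Let $s$ be the $q$-th root of $t$ whose expansion at $v=\xi$ has constant term $\xi$. For $j\in\mathbb Z/q$ choose $r_j$ with $r_j^q=1-\eta^js$. Define $e_j(g)\in\mathbb Z/q$ by
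$$g(r_j)=\eta^{e_j(g)}r_{j+z(g)}.$$
Then $e_j(gh)=e_j(h)+e_{j+z(h)}(g)$. Also $\sum_je_j=y$, since $\prod r_j$ is a $q$-th root of $1-t$. It follows that $B=-\sum_jje_j$ satisfies
$$B(gh)=B(g)+B(h)+y(g)z(h).$$

Thus $Mb-MB$ is a homomorphism $G_F\to\mathbb Z/q$. It vanishes on $\tau_v$ for $v\ne0,1$, because $s$ and the $r_j$ are unramified there. So it is the Kummer character of some $c\,t^i(1-t)^j$ with $c\in k^\times$. Its restrictions to the two copies of $G_k$ both equal $\kappa(c)$.

At $v=0$, the elements $s$ and $r_j$ lie in $k((t^{1/q}))$, so $B$ restricts to zero. At $v=\xi$, the function $e_j$ restricts to $\kappa(1-\xi\eta^j)$, so $B$ restricts to $-\kappa(\epsilon_n)$. Therefore
$$M\beta\equiv M\kappa(\epsilon_n)\pmod{\ell^n}$$
for all $n$. This contradicts Lemma 2.2. ∎

**Theorem 2.4.** *Let $F/k$ be finitely generated and not algebraic. Let $Y\to X_F$ be a continuous map inducing isomorphisms on $H^i(-,\mathbb Z/7^n)$ for $i\le2$ and all $n$. If the Steinberg relations hold in $H^2(Y,\mathbb Z)$, then $H^2(Y,\mathbb Z)\otimes\mathbb Q$ is not spanned by the products $(f)\cup(g)$.*

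*Proof.* For a ring $A$, let $\Gamma(A)$ be the set $A^5$ with coordinates $(x,y,z,b',b)$. Give it the group law in which $x,y,z$ add and $b',b$ obey (2.2). It is a central extension of $A^3$ by $A^2$. The formulas (2.3) define classes in $H^2(\Gamma(A),A)$, naturally in $A$.

We use the exact sequence of nonabelian sheaf cohomology for a central extension, which is valid on any space [Gi]. The obstruction to lifting the $\mathbb Z^3$-torsor $((t-\xi),(1-t),(t))$ on $Y$ to $\Gamma(\mathbb Z)$ is, up to sign, the pair $(t-\xi)\cup(1-t)$, $(1-t)\cup(t)$. Both products vanish. So there is a lift $T$, with characteristic classes $m_i(T)\in H^2(Y,\mathbb Z)$.

An integral solution of (2.2) is a homomorphism $\rho_0:G_F\to\Gamma(\mathbb Z_\ell)$. Put $A_n=\mathbb Z/\ell^n$. Then $T$ and $\rho_0$ give two $\Gamma(A_n)$-torsors on $Y$ with isomorphic $A_n^3$-torsors. They therefore differ by an element of
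$$H^1(Y,A_n^2)=\operatorname{Hom}(G_F,A_n^2).$$
The set of such elements is finite, since it is an orbit under $H^0(Y,A_n^3)=A_n^3$. These nonempty finite sets form an inverse system, so their limit is nonempty.

Twisting $\rho_0$ by an element of the limit gives $\rho:G_F\to\Gamma(\mathbb Z_\ell)$ that induces $T$ modulo every $\ell^n$. The map
$$H^2(Y,\mathbb Z)\to\varprojlim H^2(Y,A_n)=H^2(G_F,\mathbb Z_\ell)$$
sends $m_i(T)$ to the class $[m_i]$ defined by $\rho$. It sends $(f)\cup(g)$ to $\kappa(f)\cup\kappa(g)$. If the products spanned $H^2(Y,\mathbb Z)\otimes\mathbb Q$, all three classes $[m_i]$ would be symbolic, contrary to Proposition 2.3. ∎

*Proof of nonexistence in Theorem A.* Suppose $Y=X_F^M$ exists. Its integral cohomology is torsion-free, so $H^i(Y,\mathbb Z/m)=H^i(Y,\mathbb Z)/m$. This equals $K_i^M(F)/m$, because the torsion of $K_i^M(F)$ is divisible [KS, Remark 1.9]. Hence the composite
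$$K_i^M(F)/m\to H^i(G_F,\mathbb Z/m)\to H^i(Y,\mathbb Z/m)$$
is bijective. For $i\le2$ the first map is bijective, by Kummer theory and the Merkurjev–Suslin theorem. So Theorem 2.4 applies, and it contradicts the fact that $K_2^M(F)$ is generated by symbols. ∎

## 3. The adelic nilmanifold of the motivic Galois group

### 3.1 Motivic input

We use the following facts from [DG, §§1–2]. For a number field $L$, the fibre functor
$$\omega(M)=\bigoplus_n\operatorname{Hom}(\mathbb Q(n),\operatorname{gr}^W_{-2n}M)$$
identifies $MT(L)$ with the representations of a group $U_L\rtimes\mathbb G_m$. The group $U_L$ is pro-unipotent, with positively graded Lie algebra. Its cohomology is $\bigoplus_{n\ge1}K_{2n-1}(L)_{\mathbb Q}$ in degree one and vanishes in higher degrees. Every motive has a system of realisations in the sense of [De]. In particular it has an étale realisation $M_f$ over the finite adèles $\mathbb A_f$, with continuous Galois action.

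Put $U=\varprojlim_{L\subset\overline{\mathbb Q}}U_L$ and $G=G_{\mathbb Q}$. Then
$$H^1(U,\mathbb Q)=\bigoplus_{n\ge1}K_{2n-1}(\overline{\mathbb Q})_{\mathbb Q},\qquad H^i(U,\mathbb Q)=0\quad(i\ge2).\tag{3.1}$$
The group $G$ acts on $U$ by transport of structure. We can write $U$ as the limit of a sequence of finite-dimensional graded $G$-equivariant quotients $U_\alpha$. On each of them $G$ acts through a finite group.

For a scalar $a$, **not necessarily invertible**, let $\delta_a$ be the endomorphism of $U$ that multiplies degree $n$ of the Lie algebra by $a^n$. Put $V=\overline{\mathbb Q}^\times\otimes\mathbb Q$. The Kummer motive of $x\in\overline{\mathbb Q}^\times$ gives a homomorphism $\lambda_x:U\to\mathbb G_a$. These identify the degree-one part of $\operatorname{Lie}U$ with $\operatorname{Hom}(V,\mathbb Q)$.

Choose a tensor splitting $\omega(M)\otimes\mathbb A_f\cong M_f$ of the weight filtration, using $\mu=\mathbb Q/\mathbb Z$ to trivialise Tate twists. One exists already for the Betti realisation, because $U$-torsors over $\mathbb Q$ are trivial. Let $\chi$ be the cyclotomic character. Comparing the two actions of $G$ by transport of structure gives a continuous homomorphism
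$$\rho:G\to U(\mathbb A_f)\rtimes(\widehat{\mathbb Z}^\times\times G),\qquad\rho(\sigma)=c(\sigma)\chi(\sigma)\sigma .$$
Thus $c(\sigma\tau)=c(\sigma)\,\delta_{\chi(\sigma)}\sigma(c(\tau))$.

In degree one this is Kummer theory [DG, proof of 1.7]. The group $\widetilde V$ of compatible systems of roots in $\overline{\mathbb Q}^\times$ is an extension of $V$ by $\mathbb A_f$. The splitting gives an additive section $\tilde s:V\to\widetilde V$ with
$$\sigma\tilde s(x)=\tilde s(\sigma x)+\lambda_{\sigma x}(c(\sigma)).\tag{3.2}$$
Dividing $x$ by the first component of $\tilde s(x)$ defines a retraction $r:\overline{\mathbb Q}^\times\to\mu=\mathbb A_f/\widehat{\mathbb Z}$. By (3.2),
$$r(\sigma x)=\chi(\sigma)r(x)+\lambda_{\sigma x}(c(\sigma))\pmod{\widehat{\mathbb Z}}.\tag{3.3}$$

### 3.2 The space

Let $\mathbb A$ be the full ring of adèles. Define compact metrisable spaces
$$[U]=\varprojlim_\alpha U_\alpha(\mathbb Q)\backslash U_\alpha(\mathbb A),\qquad\mathcal N=\widehat{\mathbb Z}\times[U].$$
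Set
$$(a,u)\cdot\sigma=\big(a\chi(\sigma),\ \sigma^{-1}(u\,\delta_ac(\sigma))\big),\qquad F_\nu(a,u)=(\nu a,\delta_\nu u).\tag{3.4}$$
By the cocycle identity, the first formula is a continuous right action of $G$. It commutes with the injective maps $F_\nu$. Changing the splitting conjugates $\rho$ by some $w\in U(\mathbb A_f)$, and right translation by $\delta_aw$ identifies the two actions.

Let $\psi:\mathbb A/\mathbb Q\to S^1$ be the character that induces $\mathbb A_f/\widehat{\mathbb Z}=\mu$. For $n=(a,u)\in\mathcal N$, define a character of $\overline{\mathbb Q}^\times$ by
$$P_n(x)=\psi\big(a\,r(x)+\lambda_x(u)\big).$$
Its restriction to $\mu$ is the $a$-th power map. From (3.3) and (3.4),
$$P_{n\sigma}=P_n\circ\sigma,\qquad P_{F_\nu n}=P_n^\nu.\tag{3.5}$$

**Lemma 3.1.** *Let $U'$ be the limit of a sequence of unipotent groups over $\mathbb Q$ with surjective transition maps. Then $[U']$ has the $\mathbb Z/m$-cohomology of a point, and $H^*([U'],\mathbb Q)=H^*(U',\mathbb Q)$. This identification is natural in $U'$ and invariant under right translations.*

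*Proof.* Cohomology takes inverse limits of compact Hausdorff spaces to direct limits, so we may assume $U'$ finite-dimensional. Then $[U']$ is an iterated fibration with fibre the solenoid $\mathbb A/\mathbb Q$, which is $\mathbb Z/m$-acyclic. The first claim follows from proper base change.

The covering $U'(\mathbb A)\to[U']$ gives maps
$$H^*(U',\mathbb Q)\to H^*(U'(\mathbb Q),\mathbb Q)\to H^*([U'],\mathbb Q).$$
They are natural and invariant under right translations. By strong approximation, $[U']$ is the limit of the nilmanifolds $\Lambda\backslash U'(\mathbb R)$ over congruence lattices $\Lambda$. Nomizu's theorem [N] says that $H^*(U',\mathbb Q)\to H^*(\Lambda,\mathbb Q)$ is an isomorphism for each $\Lambda$. ∎

Write $C(T,A)$ for the locally constant functions $T\to A$.

**Lemma 3.2.** *Let a profinite group $H$ act continuously on a compact Hausdorff space $Y$. Let $A=\mathbb Q$, or let $A=\mathbb Z/m$ with all stabilisers of order prime to $m$. Then there is a natural spectral sequence*
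$$H^i(H,H^j(Y,A))\Rightarrow H^{i+j}(Y/H,A).$$
*In particular $H^*(Y/H,\mathbb Q)=H^*(Y,\mathbb Q)^H$.*

*Proof.* The maps $Y\times H^i\to Y/H$ have profinite fibres, so $A$ has no higher direct images. The direct images form a complex of sheaves. Its stalk at the orbit of $y$ computes $H^*(H,C(yH,A))=H^*(H_y,A)$, which is $A$ in degree zero. So the complex resolves $A$, and we take its hypercohomology. ∎

**Lemma 3.3.** *If $a_\ell\in\mathbb Z_\ell^\times$, the stabiliser in $G$ of $n=(a,u)$ has order prime to $\ell$.*

*Proof.* The stabiliser fixes $P_n$, which is injective on $\mu_{\ell^\infty}$. So it fixes $\mu_{\ell^\infty}$. A nontrivial Sylow pro-$\ell$ subgroup would have a quotient $\mathbb Z/\ell$. Kummer theory would then give an element $\sigma$ of it, and some $x$, with $\sigma x/x$ of order $\ell$. But $P_n(\sigma x/x)=1$. ∎

*Proof of existence in Theorem A.* Let $F/k$ be algebraic. By (3.1), $\operatorname{Lie}U$ is free on any graded lift of its abelianisation. Discrete $\mathbb Q[G]$-modules are semisimple, so by duality the lift can be chosen $G$-equivariantly. Killing the generators of degree at least two gives a free, graded, $G$-equivariant quotient $U'$ with $H^1(U',\mathbb Q)=V$.

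The constructions above apply to $U'$. Put $Y=(\{1\}\times[U'])/G_F$. It maps to $X_F$ by (3.5). By Lemmas 3.1–3.3, this map is an isomorphism on cohomology with finite coefficients, hence with coefficients $\mathbb Q/\mathbb Z$. These groups vanish in degrees at least two, since $G_F$ has cohomological dimension at most one.

Rationally, $H^1(Y,\mathbb Q)=V^{G_F}=H^1(X_F,\mathbb Q)$, and the higher groups of $Y$ vanish. The map $H^1(Y,\mathbb Q)\to H^1(Y,\mathbb Q/\mathbb Z)$ is the surjection $F^\times\otimes\mathbb Q\to F^\times\otimes\mathbb Q/\mathbb Z$. The sequence $0\to\mathbb Z\to\mathbb Q\to\mathbb Q/\mathbb Z\to0$ now gives
$$H^0(Y,\mathbb Z)=\mathbb Z,\qquad H^1(Y,\mathbb Z)=F^\times/\mu,\qquad H^i(Y,\mathbb Z)=0\quad(i\ge2).$$
For algebraic $F$, the groups $K_i^M(F)$ are torsion when $i\ge2$. So $Y$ is a space $X_F^M$. ∎

## 4. Adding the primes

Let $\mathfrak p$ be a prime of $\overline{\mathbb Q}$ above $p$, with valuation normalised by $v_{\mathfrak p}(p)=1$. Let $I\subset D$ be its inertia and decomposition groups. View $v_{\mathfrak p}\in\operatorname{Hom}(V,\mathbb Q)$ as a degree-one element of $\operatorname{Lie}U$, and put
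$$e_{\mathfrak p}(z)=\exp(zv_{\mathfrak p}).$$
This one-parameter subgroup is fixed by $D$. Let $\widehat{\mathbb Z}^{(p)}\subset\widehat{\mathbb Z}$ and $\mathbb A^{(p)}\subset\mathbb A_f$ be the factors with $p$-component zero.

Call $w\in U(\mathbb A^{(p)})$ *adapted to $\mathfrak p$* if, in the components away from $p$,
$$w\rho(\sigma)w^{-1}\in e_{\mathfrak p}(\mathbb A^{(p)})\,\chi(\sigma)\sigma\qquad\text{for all }\sigma\in D.$$

**Lemma 4.1.** *Let $\phi\in D$ be an arithmetic Frobenius lift. There is a unique $w\in U(\mathbb A^{(p)})$ with $w\rho(\phi)w^{-1}=p\phi$. The adapted elements are exactly those of $e_{\mathfrak p}(\mathbb A^{(p)})w$.*

*Proof.* Put $\Phi=\delta_p\circ\phi$. The equation for $w$ is $w^{-1}\Phi(w)=c(\phi)$. In degree $n$ of $\operatorname{Lie}U_\alpha$, the eigenvalues of $\Phi$ are $p^n$ times roots of unity. So $\Phi-1$ is invertible over $\mathbb Q$. Solving degree by degree gives a unique adelic solution.

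Let $c'$ be the cocycle of $w\rho w^{-1}$. Let $\vartheta:I\to\widehat{\mathbb Z}^{(p)}$ be the Kummer character of $p$. For $\sigma\in I$ we have
$$c'(\phi\sigma\phi^{-1})=\Phi(c'(\sigma)),\qquad\vartheta(\phi\sigma\phi^{-1})=p\,\vartheta(\sigma).\tag{4.1}$$
We claim that $c'(\sigma)=e_{\mathfrak p}(\vartheta(\sigma))$. It suffices to check this in $U_\alpha(\mathbb Q_\ell)$ for each $\alpha$ and each $\ell\ne p$.

Let $I'\subset I$ be the open subgroup acting trivially on $U_\alpha$. On $I'$ the map $c'$ is a homomorphism with pro-$\ell$ image. The maximal pro-$\ell$ quotient of $I'$ is $\vartheta_\ell(I')$, so $c'=\exp(\vartheta_\ell N)$ on $I'$ for some $N$. By (4.1), $\Phi N=pN$, so $N$ has degree one. By (3.2), on a small open subgroup of $I$ the function $\lambda_x\circ c'$ is the Kummer character of $x$, namely $v_{\mathfrak p}(x)\vartheta_\ell$. Hence $N=v_{\mathfrak p}$.

Now let $\sigma\in I$ be arbitrary, and choose $m\ge1$ with $\phi^m$ acting trivially on $U_\alpha$. Then $\phi^m\sigma\phi^{-m}=\sigma'\sigma$, with $\sigma'\in I'$ and $\vartheta(\sigma')=(p^m-1)\vartheta(\sigma)$. By (4.1),
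$$\delta_{p^m}c'(\sigma)=e_{\mathfrak p}\big((p^m-1)\vartheta(\sigma)\big)\,c'(\sigma).$$
So $e_{\mathfrak p}(-\vartheta(\sigma))c'(\sigma)$ is fixed by $\delta_{p^m}$, and is therefore trivial. This proves the claim.

Since $I$ and $\phi$ generate $D$ topologically, $w$ is adapted. So is every $e_{\mathfrak p}(z)w$. Conversely, if $w'\rho(\phi)w'^{-1}=e_{\mathfrak p}(y)p\phi$, then $e_{\mathfrak p}(y/(p-1))w'$ satisfies the equation defining $w$, and so equals $w$. ∎

For an adapted $w$, define
$$\Sigma_{\mathfrak p}=\big\{(a,\ e_{\mathfrak p}(z)\,\delta_aw)\ :\ a\in\widehat{\mathbb Z}^{(p)},\ z\in\mathbb A/\mathbb Q\big\}\subset\mathcal N .$$
By Lemma 4.1 this set does not depend on $w$. Applying $\lambda_p$ shows that the parametrisation is injective. So $\Sigma_{\mathfrak p}$ is a compact family of solenoids indexed by $a$. It is stable under the $F_\nu$.

**Lemma 4.2.**

*(i) $\Sigma_{\mathfrak p}\cdot\sigma=\Sigma_{\sigma^{-1}\mathfrak p}$ for $\sigma\in G$.*

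*(ii) If $n\in\Sigma_{\mathfrak p}$ lies over $a$ and $x$ is a $\mathfrak p$-unit, then $P_n(x)=\psi(a[x])$. Here $[x]$ is the root of unity of order prime to $p$ that is congruent to $x$.*

*Proof.* (i) The element $w'=\chi(\sigma)^{-1}\sigma^{-1}w\rho(\sigma)$ is adapted to $\sigma^{-1}\mathfrak p$. By (3.4), $\sigma$ sends the point with parameters $(a,z,w)$ to the point with parameters $(a\chi(\sigma),z,w')$.

(ii) The value $P_n(x)$ does not depend on $z$. So take $n=(a,\delta_aw)$, with $w$ as in Lemma 4.1. Then $n\phi=F_pn$, and hence $P_n(\phi x)=P_n(x)^p$. The character $x\mapsto\psi(a[x])$ satisfies the same identity, and the two agree on $\mu$. Their ratio is thus a character of the $\mathbb Q$-vector space of $\mathfrak p$-units modulo $\mu$, and it vanishes on the image of $\phi-p$. This operator is surjective, since $\phi$ has finite orbits. ∎

### The construction and Theorem B(a)

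Let $\mathcal P_p$ be the profinite set of primes of $\overline{\mathbb Q}$ above $p$ that lie over $\mathfrak X$. Put $\mathcal P=\coprod_p\mathcal P_p$. Let $\mathcal T$ be the one-point compactification of $\mathcal P\times[0,1)$, with added point $*$. For $0\ne x\in R$, set
$$|x|_*=1,\qquad|x|_{(\mathfrak p,s)}=s^{v_{\mathfrak p}(x)}\quad(\text{with }0^0=1).$$
These functions are continuous on $\mathcal T$. (It is the Berkovich spectrum of $R$ for the trivial norm.) Let $F_\nu$ act on $\mathcal T$ by $s\mapsto s^\nu$.

By Lemma 4.2(i), the set
$$\Sigma_p=\{(\mathfrak p,n):\mathfrak p\in\mathcal P_p,\ n\in\Sigma_{\mathfrak p}\}$$
is a finite union of $G_K$-saturations of compact sets, hence compact. So
$$Z=(\{*\}\times\mathcal N)\ \cup\ \{((\mathfrak p,s),n):n\in\Sigma_{\mathfrak p}\}$$
is closed in $\mathcal T\times\mathcal N$. Form $\overline Z$ by collapsing each solenoid at $s=0$. That is, identify $((\mathfrak p,0),n)$ with $((\mathfrak p,0),n')$ when $n$ and $n'$ lie over the same $a$. In effect we attach a cone to $\mathcal N$ along each solenoid.

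The equivalence relation is closed. This is clear when $p$ is bounded. For fixed $\alpha$ and large $p$, the image of $e_{\mathfrak p}$ in $U_\alpha$ is trivial, so equivalent points have the same image in $\widehat{\mathbb Z}\times[U_\alpha]$. Hence a limit of equivalent pairs with $p\to\infty$ lies on the diagonal.

Thus $\overline Z$ is compact Hausdorff. Define
$$\mathfrak X^{\rm mot}=\overline Z/G_K .$$
The $F_\nu$ act on it injectively. Functoriality in $\mathfrak X$ follows from the action of $G$ on $\mathcal N$ and Lemma 4.2(i).

Send a point of $Z$ to the multiplicative map $R\to\mathbb C$ given by $x\mapsto|x|P_n(x)$ and $0\mapsto0$. This assignment is continuous and equivariant. Away from $s=0$ it gives a character of $\overline{\mathbb Q}^\times$. At $(\mathfrak p,0)$ it gives, by Lemma 4.2(ii), the character $x\mapsto\psi(a[x])$ of the residue field at $\mathfrak p$. Every character of that residue field arises from exactly one $a\in\widehat{\mathbb Z}^{(p)}$. We obtain a map $\mathfrak X^{\rm mot}\to W(\mathfrak X)$ as in (a). ∎

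## 5. Cohomology and local systems

Put $B_p=\mathcal P_p\times\widehat{\mathbb Z}^{(p)}$. The map $\Sigma_p\to B_p$ has solenoids as fibres. Let $C_p$ be its mapping cylinder. Then
$$\overline Z\setminus\mathcal N=\coprod_p(C_p\setminus\Sigma_p).$$
The base $B_p$ is profinite and the fibres are connected. So $H^i(C_p,\Sigma_p)$ vanishes for $i\le1$ and equals $H^{i-1}(\Sigma_p)$ for $i\ge2$. For any constant coefficients we obtain $H^0(\overline Z)=H^0(\mathcal N)$ and an exact sequence
$$0\to H^1(\overline Z)\to H^1(\mathcal N)\xrightarrow{\partial}\bigoplus_pH^1(\Sigma_p)\to H^2(\overline Z)\to H^2(\mathcal N)\to\cdots\tag{5.1}$$
in which $\partial$ is pullback. The same argument applies after restricting $a$ to a closed $G_K$-stable subset of $\widehat{\mathbb Z}$ and dividing by $G_K$.

### Proof of Theorem B(b)

By Lemma 3.1,
$$H^*(\mathcal N,\mathbb Q)=C(\widehat{\mathbb Z},\mathbb Q)\otimes H^*(U,\mathbb Q).$$
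Right translations act trivially on the cohomology of each fibre, so $G$ acts diagonally. For $h$ of degree $n$ in the grading of $U$,
$$F_\nu^*(f(a)\otimes h)=\nu^nf(\nu a)\otimes h.$$

The class $\lambda_p$ generates $H^1$ of each solenoid in $\Sigma_p$. So $H^1(\Sigma_p,\mathbb Q)=C(B_p,\mathbb Q)\lambda_p$, and the higher groups vanish. By (3.1) and (5.1), $H^i(\overline Z,\mathbb Q)=0$ for $i>2$, while $H^1$ and $H^2$ are the kernel and cokernel of
$$\partial:\ C(\widehat{\mathbb Z},\mathbb Q)\otimes\bigoplus_{n\ge1}K_{2n-1}(\overline{\mathbb Q})_{\mathbb Q}\longrightarrow\bigoplus_pC(B_p,\mathbb Q)\lambda_p .$$
By Lemma 3.1, restriction to a solenoid is pullback along $e_{\mathfrak p}$. So $\partial$ vanishes for $n\ge2$. For $n=1$ it sends $f\otimes x$ to the function $(\mathfrak p,a)\mapsto f(a)v_{\mathfrak p}(x)$.

Split each function space, including $H^0=C(\widehat{\mathbb Z},\mathbb Q)$, into the functions independent of $a$ and the functions vanishing at $a=0$. This splitting is compatible with $\partial$, $G_K$ and the $F_\nu$. A locally constant function vanishing at $a=0$ vanishes for all $a\in\nu\widehat{\mathbb Z}$, for some $\nu$. It is therefore killed by $F_\nu^*$. These summands give $H^i_{\rm nil}$.

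On the other summands, take $G_K$-invariants, using Lemma 3.2 and Galois descent for rational K-theory. We obtain:

- in weight $0$, the group $\mathbb Q$ in degree $0$;
- in weight $1$, the divisor complex $K^\times\otimes\mathbb Q\to\operatorname{Div}(\mathfrak X)\otimes\mathbb Q$ in degrees $1$ and $2$;
- in weight $n\ge2$, the group $K_{2n-1}(K)_{\mathbb Q}=K_{2n-1}(\mathfrak X)_{\mathbb Q}$ in degree $1$.

By the localisation sequence and Borel's theorem [B], these compute $H^*_{\mathcal M}(\mathfrak X,\mathbb Q(n))$. ∎

### Proof of Theorem B(c)

Let $M\in MT(\mathfrak X)$, and let $U_M$ be the image of $U$ in $GL(\omega(M))$. The group $G_K$ acts trivially on $U_M$. By the definition of $MT(\mathfrak X)$ [DG, 1.4, 1.6], each $e_{\mathfrak p}$ with $\mathfrak p\in\mathcal P$ has trivial image in $U_M$. So the projection $Z\to\widehat{\mathbb Z}\times[U_M]$ factors through $\overline Z$.

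The action of $G_K$ lifts by (3.4) to $\widehat{\mathbb Z}\times U_M(\mathbb A)$, where it commutes with $U_M(\mathbb Q)$. Since $G_K$ is compact, $U_M(\mathbb Q)$ acts properly discontinuously on the quotient. It acts freely because it is torsion-free. By pullback we obtain a principal $U_M(\mathbb Q)$-covering of $\mathfrak X^{\rm mot}$.

Let $E(M)$ be the associated local system with fibre $\omega(M)$. Lift $F_\nu$ to it using $\delta_\nu$ and the action of $\nu\in\mathbb G_m$ on $\omega(M)$. This defines an exact tensor functor $E$ from $MT(\mathfrak X)$ to the abelian category $\mathcal B$ of equivariant local systems. It sends $\mathbb Q(n)$ to $\mathbb Q(n)$, so its values are Tate local systems. By (b), it is bijective on each $\operatorname{Hom}(\mathbb Q(0),\mathbb Q(n))$.

For $n\ge1$, consider
$$\operatorname{Ext}^1_{MT(\mathfrak X)}(\mathbb Q(0),\mathbb Q(n))\to\operatorname{Ext}^1_{\mathcal B}(\mathbb Q(0),\mathbb Q(n))\to H^1(\mathfrak X^{\rm mot},\mathbb Q)^{F_\nu^*=\nu^n}.$$
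The composite is the isomorphism in (b), by the construction in Lemma 3.1. The kernel of the second map is $H^1(\mathbb N,H^0(\mathfrak X^{\rm mot},\mathbb Q(n)))$. On each $C(\mathbb Z/m,\mathbb Q)$, the eigenvalues of $F_2^*$ are zero or roots of unity. So $2^{-n}F_2^*-1$ is invertible on $H^0$. As $\mathbb N$ is commutative, the kernel vanishes. Hence the first map is bijective.

In $MT(\mathfrak X)$ we have $\operatorname{Ext}^1(\mathbb Q(0),\mathbb Q(n))=0$ for $n\le0$. Thus on all pairs of simple objects, $E$ is bijective on $\operatorname{Hom}$ and injective on $\operatorname{Ext}^1$. Induction on length extends both properties to all objects. So $E$ is fully faithful.

We also have $\operatorname{Ext}^2=0$ in $MT(\mathfrak X)$ [DG, 1.9]. A second induction therefore shows that $E$ is surjective on $\operatorname{Ext}^1(\mathbb Q(m),M)$ whenever all constituents of $M$ are $\mathbb Q(n)$ with $n>m$. By induction on its filtration, every Tate local system lies in the essential image. ∎

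### Proof of Theorem B(d)

Put $A=\mathbb Z/\ell^m$ and $\mathfrak X_\infty=\mathfrak X\otimes\mathbb Z[1/\ell,\mu_{\ell^\infty}]$. The space $\mathfrak X^{\rm mot}_\ell$ is the part of $\mathfrak X^{\rm mot}$ where
$$a\in\mathbb Z_\ell^\times\times\{0\}\subset\mathbb Z_\ell\times\widehat{\mathbb Z}^{(\ell)}.$$
Let $\mathcal N'$ and $\Sigma_p'$ be the corresponding parts of $\mathcal N$ and $\Sigma_p$. Note that $\Sigma'_\ell$ is empty. By Lemmas 3.1–3.3, for $p\ne\ell$,
$$\begin{aligned}
H^*(\mathcal N'/G_K,A)&=H^*(G_K,C(\mathbb Z_\ell^\times,A)),\\
H^*(\Sigma_p'/G_K,A)&=H^*(G_K,C(\mathcal P_p\times\mathbb Z_\ell^\times,A)).
\end{aligned}$$
By Shapiro's lemma, the first group is the étale cohomology of $L=K\otimes\mathbb Q(\mu_{\ell^\infty})$. The second is $\bigoplus_{v\mid p}H^*(L_v,A)$. Here $v$ runs over the finitely many points of $\mathfrak X_\infty$ above $p$, and $L_v$ is the fraction field of the henselisation at $v$.

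All these fields have $\ell$-cohomological dimension at most one. So (5.1) identifies $H^1$ and $H^2$ of $\mathfrak X_\ell^{\rm mot}$ with the kernel and cokernel of the restriction map
$$H^1(L,A)\to\bigoplus_vH^1(L_v,A).$$
The higher groups vanish, and $H^0=H^0(L,A)$.

The residue field at each $v$ has absolute Galois group of order prime to $\ell$. So its henselian local ring has no higher cohomology with coefficients in $A$. The étale localisation sequence therefore gives the same description of $H^*_{\text{ét}}(\mathfrak X_\infty,A)$.

Under these identifications $F_\nu$ acts through $a\mapsto\nu a$ on the coefficient modules. This is the action of $\sigma_\nu^{-1}$. For example, when $K=\mathbb Q$ it sends $h\in\operatorname{Hom}(G_L,A)$ to $g\mapsto h(\sigma_\nu g\sigma_\nu^{-1})$. ∎

### Proof of Corollary C

For $n\ge1$, the theorems of Dirichlet and Borel [B] give
$$\dim K_{2n-1}(\mathfrak X)_{\mathbb Q}=\operatorname{ord}_{s=1-n}\zeta_{\mathfrak X}(s).$$
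For $n=0$, the group $H^0$ accounts for the simple pole at $s=1$. For $n<0$, both sides vanish. So the first formula follows from (b).

Let $\mathcal X$ be the Galois group of the maximal abelian pro-$\ell$ extension of $\mathbb Q(\mu_{\ell^\infty})$ unramified outside $\ell$. For $\mathfrak X=\operatorname{Spec}\mathbb Z$, part (d) gives
$$\varprojlim_mH^1(\mathfrak X_\ell^{\rm mot},\mathbb Z/\ell^m)=\operatorname{Hom}_{\rm cont}(\mathcal X,\mathbb Z_\ell),$$
with $F_\nu^*$ the transpose of $\sigma_\nu$.

By the theorem of Mazur and Wiles ([MW], in the form of [CS, §1.4]), the even part $\mathcal X^+$ is a finitely generated torsion module over $\mathbb Z_\ell[[\mathbb Z_\ell^\times/\pm1]]$. Its characteristic ideal is $J\zeta_\ell$, where $J$ is the augmentation ideal. By the structure theory of such modules, $h^1(\theta)$ is the order of vanishing of this ideal at $\theta$. The order of $J$ is $1$ at the trivial character and $0$ elsewhere, which is $h^0(\theta)$. ∎
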